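# Inertial blocks over $\mathbb Z_p$ and the refined Broué conjecture for $p$-solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every inertial block of a finite group is Morita equivalent to its Brauer correspondent over $\mathbb Z_p$. We determine exactly when the two are splendidly Rickard equivalent over $\mathbb Z_p$. This always holds for odd $p$. For $p=2$ the only obstruction is an explicit congruence on generalised quaternion sections of the defect group. It follows that the Kessar–Linckelmann refinement of Broué's conjecture holds for all $p$-solvable groups. We also completely solve the problem studied by Boltje and Yılmaz for $p$-nilpotent groups.

## 1. Introduction

Let $k=\overline{\mathbb F}_p$, let $\mathcal O=W(k)$, and let $\sigma$ be the Frobenius automorphism of either ring. Let $G$ be a finite group and $b$ a block idempotent of $\mathcal OG$ with defect group $D$. Put $H=N_G(D)$, and let $c\in\mathcal OH$ be the Brauer correspondent of $b$. The sums $\tilde b$ and $\tilde c$ of the distinct $\sigma$-conjugates of $b$ and $c$ are Brauer corresponding blocks of $\mathbb Z_pG$ and $\mathbb Z_pH$. We use the same letter for a block and its reduction modulo $p$.

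The refined Broué conjecture of Kessar and Linckelmann [KL] predicts that $\mathbb Z_pG\tilde b$ and $\mathbb Z_pH\tilde c$ are splendidly Rickard equivalent when $D$ is abelian.

### Previous results

Over splitting fields, splendid equivalences were constructed by Rickard [R] for $p$-nilpotent groups, provided that the source has an endosplit $p$-permutation resolution. Harris and Linckelmann [HL] constructed them for blocks of $p$-solvable groups with abelian defect groups. Over $\mathbb F_p$ the following was known for these groups.

* Let $G$ be $p$-nilpotent. Boltje and Yılmaz [BY] obtained a splendid Rickard equivalence when $p$ is odd or $D$ is abelian, provided that $b$ has the same field of definition as a block of $O_{p'}(G)$ that it covers. They obtained a $p$-permutation equivalence when $G$ has abelian Sylow $p$-subgroups.
* Miller [M1] strengthened the second result to a splendid Rickard equivalence.
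* Miller [M2] treated groups $G=O_{p',p,p'}(G)$ with abelian Sylow $p$-subgroups, for blocks covering a $G$-stable block of $kO_{p'}(G)$. The general $p$-solvable case was left open there.

For arbitrary groups, Huang [H1] proved that splendid *Morita* equivalences with the Brauer correspondent descend. Over splitting fields, he showed in [H3] that a Morita equivalence with endopermutation source yields a splendid Rickard equivalence if the class of the source is a combination of relative syzygies. His example with defect group $Q_8$ in [H2] shows that some condition is needed.

### New results

The block $b$ is *inertial* if $\mathcal OGb$ and $\mathcal OHc$ are Morita equivalent by a bimodule with endopermutation source. This hypothesis involves no rationality condition. It holds for nilpotent blocks [P1], for blocks covered by nilpotent blocks [P3], and for blocks of $p$-solvable groups with abelian defect groups [HL, P2]. An inertial block has an associated indecomposable endopermutation $\mathcal OD$-lattice $V$, recalled in §2.

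**Theorem A.** *If $b$ is inertial, then $\mathbb Z_pG\tilde b$ and $\mathbb Z_pH\tilde c$ are Morita equivalent. The bimodule can be chosen so that, over $\mathcal O$, its indecomposable summands have vertex $\Delta D$ and endopermutation sources.*

Call a subgroup $S\le D$ *quaternionic* if $N_D(S)/S$ is generalised quaternion of order at least $8$. In that case let $S^+/S$ be the centre of $N_D(S)/S$. For a capped endopermutation module $U$ and $Q\le D$, the Brauer quotient $\operatorname{End}(U)(Q)$ is a matrix algebra over $k$. Let $m_Q(U)$ be its degree. Let $\mathbf D^\Omega(D)$ be the subgroup of the Dade group generated by relative syzygies.

**Theorem B.** *If $b$ is inertial, the following are equivalent.*

1. *$\mathbb Z_pG\tilde b$ and $\mathbb Z_pH\tilde c$ are splendidly Rickard equivalent.*
2. *$\mathbb F_pG\tilde b$ and $\mathbb F_pH\tilde c$ are splendidly Rickard equivalent.*
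3. *$\mathbb F_pG\tilde b$ and $\mathbb F_pH\tilde c$ are $p$-permutation equivalent.*
4. *$kGb$ is $p$-permutation equivalent to some block algebra with a normal defect group.*
5. *$m_S(V)\equiv\pm m_{S^+}(V)\pmod{|N_D(S):S|}$ for every quaternionic $S\le D$.*
6. *$[k\otimes V]\in\mathbf D^\Omega(D)$.*

*In particular, all six hold if $p$ is odd, or more generally if $D$ has no section isomorphic to $Q_8$.*

The implication (4)⇒(6) is a statement over $k$. For an inertial block and its Brauer correspondent, it proves the converse for $p$-permutation and splendid equivalences suggested in [H3, Guess 1.3].

**Corollary C.** *The refined Broué conjecture holds for all inertial blocks with abelian defect groups. In particular, let $G$ be $p$-solvable, and let $R$ be a field of characteristic $p$ or a complete discrete valuation ring of residue characteristic $p$. Then every block of $RG$ with abelian defect groups is splendidly Rickard equivalent to its Brauer correspondent.*

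**Corollary D.** *Let $G$ be $p$-nilpotent and let $b$ be any block. Choose a $D$-invariant character $\vartheta\in\operatorname{Irr}(O_{p'}(G))$ covered by $b$. For $Q\le D$ let $\vartheta_Q$ be its $Q$-Glauberman correspondent. Then $\mathbb Z_pG\tilde b$ and $\mathbb Z_pH\tilde c$ are Morita equivalent. Moreover, each of (1), (2), (3) holds if and only if*
$$\vartheta_S(1)\equiv\pm\vartheta_{S^+}(1)\pmod{|N_D(S):S|}\qquad\text{for every quaternionic }S\le D .$$

Thus the field hypothesis in [BY, Theorem A] is unnecessary, and the remaining hypotheses of [BY] and [M1] are replaced by a necessary and sufficient condition.

The proof does not use Fong reduction. We single out a Morita bimodule by prescribing its multiplicity module, and uniqueness then forces Galois invariance. To make the prescription Galois invariant we prove a semilinear form of the Dade–Puig splitting theorem (Lemma 3.2).

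## 2. Conventions and quoted results

Modules are finitely generated and complexes are bounded. A bar denotes reduction modulo $p$, a star denotes duality, and $U\mid U'$ means that $U$ is isomorphic to a direct summand of $U'$. Bimodules are regarded as modules for direct products. We abbreviate $\otimes_{\mathcal OG}$ to $\otimes_G$. Standard block theory is as in [L].

A *splendid Rickard complex* $X$ for two block algebras has terms that are summands of permutation modules with point stabilisers conjugate into $\Delta D$. In addition, $X\otimes_HX^*$ and $X^*\otimes_GX$ are homotopy equivalent to the two algebras. A *$p$-permutation equivalence* is a virtual $p$-permutation bimodule with twisted diagonal vertices that satisfies the corresponding identities in the split Grothendieck groups.

If $\theta$ is a $\tau$-semilinear automorphism of an algebra and $M$ is a module, then ${}^\theta M$ is the module equipped with a $\tau$-semilinear bijection $t:M\to{}^\theta M$ satisfying $t(am)=\theta(a)t(m)$.

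### Endopermutation modules

See [T] for background. An endopermutation module for $D$ is *capped* if it has an indecomposable summand with vertex $D$. This summand, the *cap*, is unique up to isomorphism and has rank prime to $p$. It determines the class of the module in the Dade group. We call $U$ *strongly capped* if $\operatorname{End}(U)(D)=k$, that is, if the cap occurs exactly once.

Two indecomposable capped endopermutation $\mathcal OD$-lattices $U,U'$ with isomorphic reductions differ by a linear character. Indeed, the trivial summand of $\bar U^*\otimes\bar U'$ lifts to a summand of rank one of $U^*\otimes U'$.

Write $\mathbf D(D)$ for the Dade group over $k$. For a nonempty $D$-set $X$ with $X^D=\emptyset$, let $\Omega_X=\ker(kX\to k)$. The classes of these modules generate $\mathbf D^\Omega(D)$, which is therefore fixed pointwise by $\sigma$. We use the following parts of the classification of endopermutation modules.

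**(E1)** [Bo, §§7–10]. We have $p\,\mathbf D(D)\subseteq\mathbf D^\Omega(D)$. A class lies in $\mathbf D^\Omega(D)$ if and only if, for every quaternionic $S$, its deflation–restriction to $N_D(S)/S$ lies in $\mathbf D^\Omega(N_D(S)/S)$. (The functor $\mathbf D/\mathbf D^\Omega$ is zero for odd $p$. For $p=2$ it is a rational biset functor that vanishes on cyclic, dihedral and semidihedral groups.)

**(E2)** [CT]. If $P$ is generalised quaternion, then $\mathbf D^\Omega(P)$ has index $2$ in $\mathbf D(P)$. The other coset contains an endotrivial module of dimension $|P|/2+1$.

**(E3)** [BoY, Theorem 1.2], [tD, III.5.4]. Let $\mathrm{CF}(D)$ be the group of conjugation-invariant integer-valued functions on the subgroups of $D$. Put $\omega_X(Q)=1$ if $X^Q\ne\emptyset$, and $\omega_X(Q)=0$ otherwise. There is an $\operatorname{Aut}(D)$-equivariant exact sequence
$$0\to \mathrm{CF}_b(D)\to \mathrm{CF}(D)\to\mathbf D^\Omega(D)\to0$$
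in which $\omega_X\mapsto[\Omega_X]$ for $X$ as above. The kernel $\mathrm{CF}_b(D)$ is spanned by the functions $d_U:Q\mapsto\dim U^Q$, where $U$ runs over the irreducible real representations of $D$.

### Inertial blocks

From now on $b$ is inertial. Fix a maximal $b$-Brauer pair $(D,e)$, and put $C=C_G(D)$ and $I=N_G(D,e)$. Let $E$ be a complement to $\operatorname{Inn}(D)$ in $\operatorname{Aut}_I(D)$, so that $E\cong I/DC$ is a $p'$-group.

Choose a source idempotent $i\in(\mathcal OGb)^D$ associated with $e$, and a primitive idempotent $j\in\mathcal OCe$. They are unique up to conjugation by units of $(\mathcal OG)^D$ and $\mathcal OC$ respectively, and $j$ is a source idempotent of $\mathcal OIe$. Put $A=i\mathcal OGi$ and $L=j\mathcal OIj$. By [L, §6.14] and [P3, 2.16] there are isomorphisms of interior $D$-algebras
$$L\cong\mathcal O_\alpha[D\rtimes E],\qquad A\cong\operatorname{End}_{\mathcal O}(V)\otimes L. \tag{2.1}$$
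Here $\alpha$ is inflated from $E$, and $V$ is an $E$-stable indecomposable capped endopermutation lattice. The fusion system of $b$ is that of $D\rtimes E$; see also [L, §9.11].

We normalise $V$ to have trivial determinant. This is possible because its rank is prime to $p$, and because the $E$-stable character $\det V$ extends to $D\rtimes E$, so that twisting by its powers does not change the interior algebra $L$.

## 3. Equivariant endopermutation modules

For a nonempty finite set $X$ with a group action, let $Y_X$ be the augmentation complex $\mathbb Z_pX\to\mathbb Z_p$, in degrees $0$ and $-1$. The complex $Y_X\otimes Y_X^*$ has the form
$$\mathbb Z_pX\to(\mathbb Z_pX\otimes\mathbb Z_pX)\oplus\mathbb Z_p\to\mathbb Z_pX.$$
Up to sign, its second map is split by $x\mapsto x\otimes x$, and its first map by the dual of this. So the complex is equivariantly split.

Huang [H3] used (E3) to lift classes that are stable under a saturated fusion system. We need arbitrary groups of automorphisms, including outer automorphisms of order divisible by $p$.

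**Lemma 3.1.** *Let $\operatorname{Inn}(D)\le\Lambda\le\operatorname{Aut}(D)$, and let $v\in\mathbf D^\Omega(D)$ be fixed by $\Lambda$. There is a complex $Y$ of permutation $\mathbb Z_p[D\rtimes\Lambda]$-modules with the following properties.*

* *$Y\otimes Y^*$ is split.*
* *The homology of $Y$ is a lattice $W$ concentrated in degree $0$.*
* *$k\otimes W$ is a strongly capped endopermutation $kD$-module of class $v$.*

*Proof.* Galois conjugate real representations have the same function $d_U$. The functions belonging to different Galois classes of irreducibles are linearly independent, because a rational-valued virtual character is determined by its averages over cyclic subgroups. So the distinct $d_U$ form a basis of $\mathrm{CF}_b(D)$, and $\Lambda$ permutes this basis.

Shapiro's lemma gives $H^1(\Lambda,\mathrm{CF}_b(D))=0$. By (E3), $v$ therefore lifts to a $\Lambda$-invariant function $n\in \mathrm{CF}(D)$.

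For $Q\le D$ put $X_Q=(D\rtimes\Lambda)/Q$. Then $\omega_{X_Q}(R)=1$ exactly when $R$ lies in a $\Lambda$-conjugate of $Q$. By unitriangularity, $n=\sum_Qa_Q\omega_{X_Q}$ with $a_Q\in\mathbb Z$, where $Q$ runs over representatives of the $\Lambda$-orbits of subgroups. The term for $Q=D$ is constant and maps to zero. Put
$$Y=\bigotimes_{Q\ne D}Y_{X_Q}^{\otimes a_Q},$$
where negative exponents denote powers of the dual. Then $Y\otimes Y^*$ is split. By the Künneth formula, the homology of $Y$ is a lattice $W$ in degree $0$ whose reduction has class $v$. Finally, $X_Q^D=\emptyset$ for $Q\neq D$, so
$$\operatorname{End}(k\otimes W)(D)\simeq(k\otimes Y\otimes Y^*)(D)=k. \qquad\blacksquare$$

Let $(\varphi,\tau)\in\operatorname{Aut}(D)\times\langle\sigma\rangle$. An *operator of type $(\varphi,\tau)$* on a $D$-module over $\mathcal O$ or $k$ is a $\tau$-semilinear bijection $\rho$ with $\rho u=\varphi(u)\rho$ for all $u\in D$. Let $\Theta$ be the group of types of operators on $V$, and let $\Lambda$ be its projection to $\operatorname{Aut}(D)$. Note that $\Lambda$ contains $\operatorname{Inn}(D)$.

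Suppose that $U$ is a strongly capped endopermutation module that admits operators of every type in $\Theta$. Let $\widehat\Theta(U)$ be the group of pairs consisting of a type in $\Theta$ and an operator of that type, modulo the normal subgroup
$$\{f\in\operatorname{Aut}_D(U):\operatorname{Br}_D(f)=1\}.$$
There is an exact sequence
$$1\to k^\times\to\widehat\Theta(U)\to\Theta\to1 .$$

**Lemma 3.2.** *The map $\widehat\Theta(V)\to\Theta$ has a homomorphic section.*

*Proof.* We use three isomorphisms of groups over $\Theta$.

(a) Reduction modulo $p$ gives $\widehat\Theta(V)\cong\widehat\Theta(\bar V)$.

(b) The map $\rho\mapsto\rho^{\otimes p}$ gives a homomorphism $\widehat\Theta(\bar V)\to\widehat\Theta(\bar V^{\otimes p})$. On $k^\times$ it is the $p$-th power map, which is bijective. So it is an isomorphism.

(c) Suppose $U=U_0\oplus U_1$, where $U_0$ is the cap. By Krull–Schmidt, both summands admit every type in $\Theta$. Extend an operator on $U_0$ by any operator of the same type on $U_1$. The choice is immaterial because $\operatorname{End}(U_1)(D)=0$. This gives $\widehat\Theta(U_0)\cong\widehat\Theta(U)$.

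By (E1), the class $p[\bar V]$ lies in $\mathbf D^\Omega(D)$. It is fixed by $\Theta$ and by $\sigma$, and hence by $\Lambda$. Let $W$ be given by Lemma 3.1 for this class. Then (a)–(c) give $\widehat\Theta(V)\cong\widehat\Theta(k\otimes_{\mathbb Z_p}W)$. The latter group has the section $(\varphi,\tau)\mapsto\tau\otimes\varphi$. ∎

Fix such a section, and choose operators $\rho_{\varphi,\tau}$ on $V$ that represent it. They multiply like their types, modulo $1+J(\operatorname{End}_{\mathcal OD}(V))$.

For $u\in D$, the operator $\rho_{c_u,1}$ agrees modulo this subgroup with the action of $u$. Here $c_u$ denotes conjugation by $u$. Indeed, the two differ by a homomorphism $D\to k^\times$, which must be trivial.

## 4. A Galois-invariant Morita bimodule

Let $d$ be the length of the $\sigma$-orbit of $b$, and put $\tau=\sigma^d$. The Brauer correspondence commutes with $\sigma$, so the orbit of $c$ also has length $d$.

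Since $(D,\tau(e))$ is a maximal $b$-Brauer pair, there is $h\in H$ such that
$$\theta=c_h\circ\tau$$
fixes $e$. This semilinear automorphism of $\mathcal OG$ preserves $D$, $C$, $I$ and $H$. We let it act diagonally on the group algebras of $G\times I$ and $G\times H$.

**Lemma 4.1.** *The group $\Theta$ contains $(c_h,\tau)$, and it contains $(c_y,1)$ for all $y\in I$.*

*Proof.* The group $D$ acts trivially on simple $L$-modules. So by (2.1), for every simple $kGb$-module $U$, the $kD$-module $iU$ is a nonzero direct sum of copies of $\bar V$.

Each of $\theta$ and $c_y$ permutes the simple $kGb$-modules and sends $i$ to a conjugate under $((\mathcal OG)^D)^\times$. So each fixes the isomorphism class of $\bar V$. It then fixes the isomorphism class of $V$, which is the unique endopermutation lift with trivial determinant. ∎

Put
$$P=\Delta D,\qquad N=N_{G\times I}(P)=\{(x,y)\in I\times I:xy^{-1}\in C\},$$
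and regard $V$ as an $\mathcal OP$-lattice. For an $\mathcal OP$-lattice $M$ define
$$\Phi(M)=\operatorname{Hom}_{\mathcal OP}(V,M)\big/\{\text{maps that are not split injective}\}.$$
This is a $k$-space whose dimension is the multiplicity of $V$ in $M$. The functor $\Phi$ is additive and full. It kills relative traces from proper subgroups of $P$, because $V$ has vertex $P$.

If $M$ is an $\mathcal O[G\times I]$-lattice, then $N$ acts on $\Phi(M)$ by
$$(x,y)\cdot[f]=[(x,y)\circ f\circ\rho_{c_y,1}^{-1}].$$
By the last paragraph of §3, $P$ acts trivially.

Let $t:M\to{}^\theta M$ be the twisting map. Then $[f]\mapsto[t\circ f\circ\rho_{c_h,\tau}^{-1}]$ is a $\tau$-semilinear bijection $\Phi(M)\to\Phi({}^\theta M)$. Our section is a homomorphism on all of $\Theta$, so this bijection takes the action of $n\in N$ to that of $\theta(n)$. Hence
$$\Phi({}^\theta M)\cong{}^\theta\Phi(M). \tag{4.1}$$

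The next lemma is a form of the Puig correspondence.

**Lemma 4.2.** *Let $M,M'$ be indecomposable, relatively $P$-projective $\mathcal O[G\times I]$-lattices with $\Phi(M)\ne0$. Then $\Phi(M)$ is an indecomposable projective $k[N/P]$-module. If $\Phi(M)\cong\Phi(M')$, then $M\cong M'$.*

*Proof.* For a $P$-homomorphism $a$, Mackey's formula gives
$$\Phi(\operatorname{Tr}_P^{G\times I}a)=\operatorname{Tr}_1^{N/P}\Phi(a).$$
The identity of $M$ is a trace from $P$, so $\Phi(M)$ is projective by Higman's criterion. Every $kN$-homomorphism $\Phi(M)\to\Phi(M')$ is therefore a trace from the trivial subgroup of $N/P$. By fullness, it is induced by a $(G\times I)$-homomorphism.

In particular $\operatorname{End}_{kN}(\Phi(M))$ is a quotient of the local ring $\operatorname{End}_{G\times I}(M)$, so $\Phi(M)$ is indecomposable. Mutually inverse isomorphisms between $\Phi(M)$ and $\Phi(M')$ lift to maps $M\to M'\to M$. Their composite is not in the radical, so it is invertible. Hence $M\cong M'$. ∎

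For an $\mathcal OD$-lattice $U$ put
$$F(U)=\mathcal OGi\otimes_D\operatorname{Ind}_{\Delta D}^{D\times D}(U)\otimes_Dj\mathcal OI\;\cong\;\mathcal OGi\otimes_D(U\otimes j\mathcal OI).$$
This is an exact functor, and $F(U)\mid\operatorname{Ind}_P^{G\times I}U$.

**Proposition 4.3.** *There is a bimodule $M\mid F(V)$, with vertex $P$ and source $V$, that induces a Morita equivalence between $\mathcal OGb$ and $\mathcal OIe$ and satisfies ${}^\theta M\cong M$.*

*Proof.* By (2.1),
$$M_1=\mathcal OGi\otimes_A(V\otimes L)\otimes_Lj\mathcal OI$$
is a Morita bimodule, and so it is indecomposable. Source algebras satisfy $A\mid A\otimes_DA$ and $L\mid L\otimes_DL$ as bimodules [L, §6.4]. Also $L\otimes_Dj\mathcal OI\cong(j\mathcal OI)^{|E|}$ as $(\mathcal OD,\mathcal OI)$-bimodules. Hence $M_1\mid F(V)^{|E|}$, and so $M_1\mid F(V)$.

We now compute $\Phi(M_1)$. The algebras $(\mathcal OG)^D$ and $(\mathcal OI)^D$ act on it through their Brauer quotient $kC$, compatibly with the action of $C\times C\le N$. Therefore
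$$\operatorname{Br}_D(i)\,\Phi(M_1)\,\bar j=\Phi(iM_1j)=\Phi(V\otimes L).$$
Under conjugation by $D$, the lattice $L$ has a permutation basis with exactly $|Z(D)|$ fixed points. So this space has dimension $|Z(D)|$. By Lemma 4.2, $\Phi(M_1)$ is an indecomposable projective $k[N/P]$-module. Since $N$ stabilises $e$ on both sides, it follows that $\Phi(M_1)=e\Phi(M_1)e$.

The normal subgroup
$$N_0=(C\times C)P/P\cong(C\times C)/\Delta Z(D)$$
of $N/P$ has quotient $I/DC$, which is a $p'$-group. The block $kCe$ has central defect group $Z(D)$, so it is a matrix algebra over $kZ(D)$. The algebra $kN_0$ acts on $\Phi(M_1)$ through its direct factor
$$kCe\otimes_{kZ(D)}(kCe)^{\mathrm{op}}.$$
This factor has a unique indecomposable projective module, namely $kCe$. Moreover $\operatorname{Br}_D(i)\,kCe\,\bar j$ has dimension $|Z(D)|$. Comparing dimensions gives $\operatorname{Res}_{N_0}\Phi(M_1)\cong kCe$.

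Now $kCe$ is itself a $k[N/P]$-module, by $(x,y)a=xay^{-1}$. It is projective because $N_0$ has index prime to $p$. The heads of $kCe$ and $\Phi(M_1)$ are two extensions of the same simple $kN_0$-module, so they differ by a linear character of $I/DC$. Taking projective covers, we obtain such a character $\lambda$ with $\Phi(M_1)\otimes\lambda\cong kCe$.

Lift $\lambda$ to $\mathcal O^\times$, inflate it to $G\times I$ through the second factor, and put $M=M_1\otimes\lambda$. This twists the right action by an automorphism of $\mathcal OI$ that fixes $\mathcal O[DC]$ pointwise, and in particular fixes $e$ and $j$. So $M$ is again a Morita bimodule with $M\mid F(V)$, and
$$\Phi(M)\cong kCe .$$
As $\Phi(M)\neq 0$, the module $M$ has vertex $P$ and source $V$.

The map $\theta$ on $kCe$ gives ${}^\theta(kCe)\cong kCe$. By (4.1) and Lemma 4.2, ${}^\theta M\cong M$. ∎

## 5. A Galois-invariant Rickard complex

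We use the endosplit resolution method of Rickard [R, §7] and Linckelmann [L, §9.11], keeping track of $\theta$.

**Proposition 5.1.** *If $[\bar V]\in\mathbf D^\Omega(D)$, there is a splendid Rickard complex $X$ for $\mathcal OGb$ and $\mathcal OIe$ with ${}^\theta X\cong X$ as complexes.*

*Proof.* The class $[\bar V]$ is fixed by $\Theta$ and by $\sigma$, and hence by $\Lambda$. Take $Y$ and $W$ from Lemma 3.1 and extend scalars to $\mathcal O$.

The cap of $W$ is $V\otimes\mu$ for a linear character $\mu$ of $D$. If $\mu\ne1$, then $p=2$ and $\mu$ has order $2$, because $\mathcal O$ is unramified. In that case $\mu$ is the determinant of the cap, so it is $\Lambda$-invariant. We then tensor $Y$ with the augmentation complex of the two-element set $(D\rtimes\Lambda)/(\ker\mu\rtimes\Lambda)$. So we may assume that $V\mid W$.

Put $\Xi=F(Y)$. Its terms are summands of permutation modules with stabilisers conjugate into $\Delta D$. Its homology is $F(W)$, in degree $0$. Both the terms and the homology are projective on each side, so $\Xi$ is split as a complex of one-sided modules.

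The complex $Y$ is defined over $\mathbb Z_p[D\rtimes\Lambda]$, and $c_h\in\Lambda$. Also $\theta(i)$ and $\theta(j)$ are conjugate to $i$ and $j$ by $D$-fixed units. Hence ${}^\theta\Xi\cong\Xi$.

*The complexes $\Xi\otimes_I\Xi^*$ and $\Xi^*\otimes_G\Xi$ are split.* Write $\boxtimes$ for the outer tensor product. Then
$$\Xi\otimes_I\Xi^*\cong\mathcal OGi\otimes_D\big((Y\boxtimes Y^*)\otimes L\big)\otimes_Di\mathcal OG,$$
$$\Xi^*\otimes_G\Xi\cong\mathcal OIj\otimes_D\big((Y^*\boxtimes Y)\otimes A\big)\otimes_Dj\mathcal OI,$$
where $D\times D$ acts diagonally on the middle factors. By (2.1), both $L$ and $A$ are direct sums of modules induced from the subgroups $\Delta_x=\{(x(u),u):u\in D\}$ with $x\in E$. Since $E\le\Lambda$, the restrictions of $Y\boxtimes Y^*$ and $Y^*\boxtimes Y$ to $\Delta_x\cong D$ are isomorphic to the split complex $Y\otimes Y^*$. The claim follows from the projection formula.

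*Choice of a summand.* The complex $\operatorname{Hom}^\bullet_{\mathcal OG}(\Xi,\Xi)\cong\Xi^*\otimes_G\Xi$ is split, with homology $\operatorname{End}_{\mathcal OG}(F(W))$. Taking $I$-fixed points shows that every bimodule endomorphism of $F(W)$ lifts to a chain endomorphism of $\Xi$.

Indecomposable summands of $\Xi$ have local endomorphism rings. It follows, as in Lemma 4.2, that the homology of such a summand is indecomposable or zero, and that two such summands with isomorphic nonzero homology are isomorphic.

Since $M\mid F(W)$, there is an indecomposable summand $X$ of $\Xi$ with homology $M$. Then ${}^\theta X$ is an indecomposable summand of ${}^\theta\Xi\cong\Xi$ with homology ${}^\theta M\cong M$. Hence ${}^\theta X\cong X$.

Finally, $X\otimes_IX^*$ and $X^*\otimes_GX$ are summands of split complexes, so they are split. Their homology is $M\otimes_IM^*\cong\mathcal OGb$ and $M^*\otimes_GM\cong\mathcal OIe$, in degree $0$. So $X$ is a splendid Rickard complex. ∎

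## 6. Descent to $\mathbb Z_p$

We prove Theorem A and the implication (6)⇒(1) together. For related descent results over finite fields, see [KL] and [M1]. Let $X$ be either the bimodule of Proposition 4.3, placed in degree $0$, or the complex of Proposition 5.1.

The bimodule $e\mathcal OH$ gives a Morita equivalence between $\mathcal OIe$ and $\mathcal OHc$. So
$$X'=X\otimes_Ie\mathcal OH=\operatorname{Ind}_{G\times I}^{G\times H}X$$
is an equivalence of the same kind between $\mathcal OGb$ and $\mathcal OHc$. It is $\theta$-invariant. Conjugation by $(h,h)$ is an inner automorphism of $G\times H$, so ${}^\tau X'\cong X'$. Therefore
$$X''=\bigoplus_{r=0}^{d-1}{}^{\sigma^r}X'$$
is an equivalence between $\mathcal OG\tilde b$ and $\mathcal OH\tilde c$, and ${}^\sigma X''\cong X''$. Equivalently, $X''$ has a $\sigma$-semilinear chain automorphism $\phi$ that commutes with $G\times H$.

A free $\mathcal O$-module of finite rank with a $\sigma$-semilinear bijection has a basis of fixed vectors. Modulo $p$ this is Lang's theorem, and a fixed basis lifts by successive approximation because $a\mapsto a^p-a$ is surjective on $k$. So the fixed points of $\phi$ form a complex $X_0$ of $(\mathbb Z_pG\tilde b,\mathbb Z_pH\tilde c)$-bimodules with $\mathcal O\otimes_{\mathbb Z_p}X_0\cong X''$.

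The required properties descend along the faithfully flat map $\mathbb Z_p\to\mathcal O$.

* A module $U$ is a summand of a sum of copies of $U'$ exactly when $\mathrm{id}_U$ is in the image of the composition map $\operatorname{Hom}(U',U)\otimes\operatorname{Hom}(U,U')\to\operatorname{End}(U)$. So one-sided projectivity descends, and so does the condition on the terms of a splendid complex.
* A complex is contractible exactly when its identity is a boundary in its endomorphism complex. So contractibility descends. Apply this to the cones of the natural maps from the two block algebras to the one-sided endomorphism complexes of $X_0$. Over $\mathcal O$ these maps are quasi-isomorphisms of split complexes, so their cones are contractible.

Thus $X_0$ is a Morita bimodule in the first case and a splendid Rickard complex in the second. ∎

**Remark 6.1.** By construction, $X_0$ matches $\sigma^r(b)$ with $\sigma^r(c)$ for every $r$. Let $R$ be as in Corollary C. Then $R\otimes_{\mathbb Z_p}X_0$ matches each block of $RG\tilde b$ with its own Brauer correspondent, as one sees by passing to an algebraic closure of the residue field.

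## 7. The quaternion obstruction

In this section $p=2$. In a generalised quaternion group $T$, every nontrivial subgroup contains the centre. So $T$ acts freely on the points of a $T$-set that are not fixed by $Z(T)$. Every virtual permutation $kT$-module $w$ therefore satisfies
$$\dim w\equiv\dim w(Z(T))\pmod{|T|}. \tag{7.1}$$

The next lemma is a numerical form of the known fact that the exotic quaternion modules have no endosplit resolution [T, §14].

**Lemma 7.1.** *Let $U$ be an endopermutation $kD$-module of odd dimension. Then $[U]\in\mathbf D^\Omega(D)$ if and only if $m_S(U)\equiv\pm m_{S^+}(U)\pmod{|N_D(S):S|}$ for every quaternionic $S$.*

*Proof.* All the numbers $m_Q(U)$ are odd, since $m_Q(U)^2$ counts the $Q$-fixed points of a basis of $\operatorname{End}(U)$. The deflation–restriction of $[U]$ to $N_D(S)/S$ is represented by a module with endomorphism algebra $\operatorname{End}(U)(S)$. By (E1) we may therefore assume that $D$ is generalised quaternion and $S=1$.

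Put $Z=Z(D)$ and
$$\delta(U)=m_1(U)/m_Z(U)\in(\mathbb Z/|D|\mathbb Z)^\times/\{\pm1\}.$$
This is multiplicative and invariant under duality. By (7.1) it is trivial on permutation modules of odd dimension. If $[U]=[U']$, then $U'\otimes U^*$ and $U\otimes U^*$ are permutation modules, so $\delta(U')=\delta(U)$. Thus $\delta$ is a homomorphism on $\mathbf D(D)$.

The split complex $Y_X\otimes Y_X^*$ gives $m_Q(\Omega_X)^2=(|X^Q|-1)^2$. So $\delta$ is trivial on $\mathbf D^\Omega(D)$, by (7.1). On the endotrivial module in (E2) it takes the value $|D|/2+1$, which is not $\pm1$ modulo $|D|$. Hence $\ker\delta=\mathbf D^\Omega(D)$. ∎

**Proposition 7.2.** *In Theorem B, (4) implies (5).*

*Proof.* Let $\gamma$ be a $p$-permutation equivalence between $kGb$ and a block algebra $kH'c'$ with a normal defect group.

**Step 1: local equivalences.** We use [BP, Theorems 1.1 and 1.3(a)]. These allow us to identify the defect group of $c'$ with $D$ and to choose a maximal $c'$-Brauer pair $(D,e')$ with the following properties. Write $(Q,e_Q)\le(D,e)$ and $(Q,e'_Q)\le(D,e')$.

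* The two fusion systems on $D$ coincide.
* The $\gamma$-Brauer pairs are the $(G\times H')$-conjugates of the pairs $(\Delta Q,e_Q\otimes e_Q'^{\,*})$ with $Q\le D$.
* $\gamma_Q=e_Q\gamma(\Delta Q)e'_Q$ is a $p$-permutation equivalence between $kC_G(Q)e_Q$ and $kC_{H'}(Q)e'_Q$.

Each $\gamma_Q$ induces an isomorphism between the Grothendieck groups of all modules of these two blocks. By adjunction, it preserves the bilinear form whose Gram matrix on the simple modules is the inverse of the Cartan matrix.

Choose a source idempotent $j'$ of $c'$ associated with $e'$. Then $j'kH'j'\cong k_{\alpha'}[D\rtimes E]$, with $\alpha'$ inflated from $E$. Put
$$i_Q=\operatorname{Br}_Q(i),\qquad j'_Q=\operatorname{Br}_Q(j'),\qquad K_Q=C_{D\rtimes E}(Q),\qquad m_Q=m_Q(V).$$
Every morphism in the fusion system extends to $D$, so every $Q$ is fully centralised. Hence $i_Q$ and $j'_Q$ are full idempotents of their local blocks [L, §8.7]. By (2.1),
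$$i_QkC_G(Q)i_Q\cong\operatorname{Mat}_{m_Q}(k_\alpha K_Q),\qquad j'_QkC_{H'}(Q)j'_Q\cong k_{\alpha'}K_Q. \tag{7.2}$$

**Step 2: compatibility.** Let $R\le D$ and $Q\le C_D(R)$, and let $x$ be a $p$-permutation $kC_{H'}(R)e'_R$-module. We claim that
$$e_{RQ}(\gamma_R\cdot x)(Q)=\gamma_{RQ}\cdot e'_{RQ}x(Q). \tag{7.3}$$

First let $R=1$. For a $p$-permutation bimodule $B$ with twisted diagonal vertices, the natural map
$$\bigoplus_\psi B(\Delta_\psi)\otimes_{kC_{H'}(\psi Q)}x(\psi Q)\longrightarrow(B\otimes_{kH'}x)(Q)$$
is an isomorphism of $kC_G(Q)$-modules. Here $\psi$ runs over the injective homomorphisms $Q\to H'$ up to $H'$-conjugacy, and $\Delta_\psi=\{(u,\psi(u)):u\in Q\}$. By naturality it suffices to check this for a bifree biset and an $H'$-set. There a point $[\beta,\xi]$ is $Q$-fixed exactly when there is a homomorphism $\psi$, necessarily unique and injective, with $u\beta=\beta\psi(u)$ and $\psi(u)\xi=\xi$ for all $u\in Q$.

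Apply this to $\gamma$, multiply by $e_Q$, and decompose according to the blocks $f$ of $kC_{H'}(\psi Q)$. A term $(\psi,f)$ can be nonzero only if $(\Delta_\psi,e_Q\otimes f^*)$ is a $\gamma$-Brauer pair. In that case some $(g,g')\in G\times H'$ conjugates this pair to one of the form $(\Delta Q_1,e_{Q_1}\otimes e_{Q_1}'^{\,*})$. The map $c_g:Q\to Q_1$ lies in the common fusion system, so it is also induced by an element of $H'$ taking $e'_Q$ to $e'_{Q_1}$. Hence $(\psi,f)$ is $H'$-conjugate to $(\text{inclusion},e'_Q)$. This proves (7.3) for $R=1$.

For general $R$, apply this case to $\gamma_R$. Its blocks have defect group $C_D(R)$, and its local equivalence at $Q$ is $\gamma_{RQ}$.

Now let $x$ be a simple $kC_{H'}(R)e'_R$-module. The defect group $C_D(R)$ is normal in $C_{H'}(R)$. So it acts trivially on $x$, and $x$ is a $p$-permutation module. Then
$$w=i_R(\gamma_R\cdot x)$$
is a virtual permutation $kC_D(R)$-module, and (7.3) gives
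$$\dim w(Q)=\dim i_{RQ}\big(\gamma_{RQ}\cdot e'_{RQ}x(Q)\big). \tag{7.4}$$

**Step 3: the congruence.** Let $S$ be quaternionic, and put $T=N_D(S)$. Write $K_S=C_D(S)\rtimes E_S$ with $E_S$ of odd order.

An element of $E_S$ that acts trivially on $T/S$ centralises $T$, by coprime action. Since $C_D(T)\le T$, it centralises $D$ by Thompson's $A\times B$ lemma, and so it is trivial. Thus $E_S$ embeds in $\operatorname{Aut}(T/S)$. So either $E_S=1$, or $|E_S|=3$ and $T/S\cong Q_8$.

*Case 1: $E_S=1$.* For $Q\in\{S,S^+\}$ the group $K_Q$ is a $2$-group. By (7.2), each local block at $Q$ has one simple module. So $\gamma_Q$ sends the class of one to plus or minus the class of the other.

Take $R=1$ and any simple $x$. The integer $n=\dim j'x$ is the dimension of a simple $k_{\alpha'}E$-module, so it is odd. Since $j'_Qx(Q)=(j'x)(Q)$ has dimension $n$, the module $e'_Qx(Q)$ has length $n$. By (7.2) and (7.4),
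$$\dim w(S)=\pm n\,m_S,\qquad\dim w(S^+)=\pm n\,m_{S^+}.$$
Apply (7.1) to $w(S)$ and cancel $n$. This gives the congruence.

*Case 2: $|E_S|=3$ and $T/S\cong Q_8$.* Put $T_1=C_D(S)$, $S_1=Z(S)$ and $Z_1=S^+\cap T_1$. The subgroup $[T,E_S]$ lies in $T_1$ and maps onto $T/S$. Hence
$$T=ST_1,\qquad S^+=SZ_1,\qquad T_1/S_1\cong Q_8,\qquad K_S/S_1\cong \mathrm{SL}_2(3).$$

The group $K_S$ centralises $S$ and $S^+/S$, so $O^2(K_S)$ centralises $S^+$. So does $S_1$, which is central in $T=ST_1$. Since $K_S=S_1O^2(K_S)$, we get $K_{S^+}=K_S$. In particular $Z_1$ is central in $K_S$, with quotient $A_4$.

The cocycles $\alpha$ and $\alpha'$ are cohomologically trivial on $K_S$, because there they are inflated from a cyclic group. By (7.2), the four local blocks at $S$ and $S^+$ are all Morita equivalent to $kK_S$. This algebra has three simple modules $s_1,s_2,s_3$, each of dimension one. Its Cartan matrix is
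$$|Z_1|\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.$$
The inverse of this matrix defines a scalar multiple of the quadratic form
$$q(a_1,a_2,a_3)=\sum_la_l^2+\sum_{l<l'}(a_l-a_{l'})^2 .$$
The integer vectors with $q=3$ are $\pm s_1,\pm s_2,\pm s_3$ and $\pm(s_1+s_2+s_3)$. So each of the isometries $\gamma_S$ and $\gamma_{S^+}$ sends at least two of the three simple classes to plus or minus a simple class.

Take $R=S$. The map $x\mapsto e'_{S^+}x(Z_1)$ is a bijection from the simple modules of $e'_S$ to those of $e'_{S^+}$. Indeed, $j'_{S^+}x(Z_1)=(j'_Sx)(Z_1)$, and the Brauer construction at the central subgroup $Z_1$ changes neither $kK_S$ nor its simple modules.

We can therefore choose a simple $x$ such that both $\gamma_S\cdot x$ and $\gamma_{S^+}\cdot e'_{S^+}x(Z_1)$ are plus or minus simple classes. Since $x(S_1)=x$, formulas (7.2) and (7.4) give
$$\dim w(S_1)=\pm m_S,\qquad\dim w(Z_1)=\pm m_{S^+}.$$
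Applying (7.1) to the virtual $k[T_1/S_1]$-module $w(S_1)$ gives $m_S\equiv\pm m_{S^+}\pmod 8$. ∎

## 8. Completion of the proofs

Theorem A was proved in §6.

**Proof of Theorem B.** Reduction modulo $p$ gives (1)⇒(2). Taking the alternating sum of the terms of a complex gives (2)⇒(3).

Assume (3) and extend scalars to $k$. A $p$-permutation equivalence between sums of blocks is a sum of $p$-permutation equivalences between individual blocks [BP, §10]. So $kGb$ is $p$-permutation equivalent to a Galois conjugate of $kHc$. This gives (4).

For odd $p$, condition (5) is vacuous and (6) holds by (E1). For $p=2$, Proposition 7.2 gives (4)⇒(5), and Lemma 7.1 gives (5)⇒(6). The implication (6)⇒(1) was proved in §6. ∎

**Proof of Corollary C.** An abelian group has no quaternionic subgroups, so Theorem B gives the first statement. Blocks of $p$-solvable groups with abelian defect groups are inertial [HL, P2]. Remark 6.1 then gives the statement over $R$. ∎

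**Proof of Corollary D.** The block $b$ is nilpotent, so it is inertial and Theorems A and B apply. Put $G_0=O_{p'}(G)$. The stabiliser of $\vartheta$ in $G$ is $G_0D$. Let $U$ be the simple $k[G_0D]$-module that extends the reduction of $\vartheta$.

Then $\operatorname{End}_k(U)\cong kG_0e_\vartheta$ as $D$-algebras, where $e_\vartheta$ is the block idempotent of $\vartheta$. So $\operatorname{Res}_DU$ is an endopermutation module of dimension prime to $p$. Choosing the source idempotent inside $e_\vartheta$ shows that its cap is $\bar V$.

The idempotent $\operatorname{Br}_Q(e_\vartheta)$ is the block of the Glauberman correspondent $\vartheta_Q$ [A]. So $m_Q(U)=\vartheta_Q(1)$. For $p=2$, Lemma 7.1 shows that the stated congruences are equivalent to (6). For odd $p$ there is nothing to check. ∎

**Example.** Let $p=2$, let $r$ be an odd prime, and let $D\le \mathrm{SL}_2(r)$ be a generalised quaternion $2$-subgroup. Put $G=r^{1+2}_+\rtimes D$, and let $b$ cover a character $\vartheta$ of degree $r$. The only quaternionic subgroup is $S=1$, and $\vartheta_{Z(D)}(1)=1$. So a splendid equivalence with the Brauer correspondent exists exactly when $r\equiv\pm1\pmod{|D|}$. This is the case exactly when $D$ is not a Sylow $2$-subgroup of $\mathrm{SL}_2(r)$. A Morita equivalence over $\mathbb Z_2$ exists in either case.

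**Remark.** As in [KL], Theorem A yields a height-preserving bijection $\operatorname{Irr}(b)\to\operatorname{Irr}(c)$ that commutes with the stabiliser of $b$ in $\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$ and preserves Schur indices over $\mathbb Q_p$. So Navarro's Galois refinement of the Alperin–McKay conjecture holds for every inertial block, including those for which condition (5) fails.
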